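# Nonlinear plasma waves and a logarithmic Huygens wave for the bipolar Navier–Stokes–Poisson system in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-time behavior of a viscous two-fluid plasma in the plane whose total charge and circulations need not vanish. The masses, viscosities and pressure laws are arbitrary. Unlike in dimension three, the linearized system does not give the leading term. Small solutions converge to two Oseen vortices and a self-similar plasma oscillation, whose envelope solves a cubic Ginzburg–Landau equation and digs a cavity in the density. For sufficiently spread out axisymmetric data we prove global existence, and derive the same equation, for charge and circulations of any size. In both cases the densities decay in $L^2$ exactly like $t^{-1/2}\log t$ unless the charge and both circulations vanish. The leading term is a Huygens wave whose strength depends on the data only through these three numbers.

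## 1. Introduction

We consider the Cauchy problem in $\mathbb R^2$ for the bipolar Navier–Stokes–Poisson system

$$
\begin{cases}
\partial_t\rho_i+\operatorname{div}(\rho_iu_i)=0,\\
m_i\rho_i(\partial_tu_i+u_i\cdot\nabla u_i)+\nabla P_i(\rho_i)=\mu_i\Delta u_i+\mu_i'\nabla\operatorname{div}u_i+e_i\rho_iE,\\
E=\nabla\Delta^{-1}(\rho_1-\rho_2),\qquad (\rho_i,u_i)|_{t=0}=(\rho_{i,0},u_{i,0}),\quad i=1,2.
\end{cases}\tag{1.1}
$$

The species have masses $m_i>0$ and charges $e_1=1$, $e_2=-1$, and their densities tend to $1$ at infinity. The pressures are smooth, with $c_i^2:=P_i'(1)>0$. The viscosities satisfy $\mu_i>0$ and $\nu_i:=\mu_i+\mu_i'>0$.

We first recall what is known. In one dimension, small solutions of viscous conservation laws approach nonlinear diffusion waves [11]. In higher dimensions, small localized solutions of the compressible Navier–Stokes system approach solutions of the linearized system (Hoff and Zumbrun [5]). In odd dimensions they obey the generalized Huygens' principle of Liu and Wang [10]. For the unipolar Navier–Stokes–Poisson system in $\mathbb R^3$, decay rates and pointwise bounds were found in [8, 20]. For the bipolar system in $\mathbb R^3$, decay rates are in [9, 2]. Wu and Wang [21] proved the generalized Huygens' principle for it, and later allowed unequal viscosities [22]. Their hypothesis on the initial field in [21] forces the plasma to be neutral, and they single out dimension two as a harder problem.

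In the plane, the unipolar system was studied by Sun [18], and the bipolar Cauchy problem is considered in [24]. Incompressible planar flows converge to Oseen vortices [3], and finite-energy compressible analogues were obtained by Rodrigues [15]. Non-neutral data for the inviscid one-fluid model in $\mathbb R^3$ were treated in [4]. To our knowledge, no nonlinear asymptotic profile has been identified for (1.1).

Our motivation is that a planar plasma has three scale-invariant conserved quantities, the charge and the circulations:

$$q=\int(\rho_1-\rho_2)\,dx,\qquad \Gamma_i=\int\operatorname{curl}u_i\,dx .$$

If they do not vanish, $(u_1,u_2,E)$ decays only like $|x|^{-1}$, and the energy is infinite. At time $t$ the field has size $t^{-1/2}$ and oscillates at the plasma frequency. Its mean pressure lowers the density by an amount of order $t^{-1}$. This shifts the plasma frequency by the same order, which is exactly the rate of viscous spreading. So the nonlinearity never becomes negligible.

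This is the mechanism behind Zakharov's equations [23], which have been justified as singular limits on bounded time intervals [16, 19]. Here it governs the limit $t\to\infty$ of a fixed system. Put

$$
\omega^2=\frac1{m_1}+\frac1{m_2},\quad \theta_i=\frac1{m_i\omega^2},\quad c^2=\frac{c_1^2+c_2^2}{m_1+m_2},\quad \nu=\frac{\nu_1+\nu_2}{2(m_1+m_2)},\quad \kappa=\sum_i\frac{\theta_i}{2m_i}\Big(\nu_i-\frac{\mathrm ic_i^2}{\omega}\Big).
$$

Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. We shall see that the envelope $\psi$ of the field, a complex gradient field, and the mean flows $v_i$, real and divergence free, asymptotically solve

$$
\begin{cases}
\partial_t\psi+\frac12\mathbb Q\operatorname{div}(\bar v\otimes\psi+\psi\otimes\bar v)=\kappa\Delta\psi+\frac{\mathrm i\omega}2\mathbb Q(\mathcal N\psi),\qquad \bar v=\theta_1v_1+\theta_2v_2,\\
\partial_tv_i+\mathbb P\operatorname{div}(v_i\otimes v_i)=\frac{\mu_i}{m_i}\Delta v_i,
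\end{cases}\tag{1.2}
$$

where the density perturbation is

$$
\mathcal N(\psi,v_1,v_2)=-\frac1{c_1^2+c_2^2}\Big(\frac{|\psi|^2}4+\sum_im_i\Delta^{-1}\operatorname{div}\operatorname{div}(v_i\otimes v_i)\Big).\tag{1.3}
$$

The linear waves issuing from a point charge and from point vortices are

$$
\psi^0=\frac{q\,x}{2\pi|x|^2}\big(1-e^{-|x|^2/(4\kappa t)}\big),\qquad V_i=\frac{\Gamma_i\,x^\perp}{2\pi|x|^2}\big(1-e^{-m_i|x|^2/(4\mu_it)}\big).
$$

With these data, $v_i=V_i$ and $\psi$ radial, (1.2) reduces to the cubic Ginzburg–Landau equation

$$
\psi(t)=\psi^0(t)+\frac{\mathrm i\omega}2\int_0^te^{(t-s)\kappa\Delta}\big[\mathcal N(\psi,V_1,V_2)\psi\big](s)\,ds.\tag{1.4}
$$

For small $(q,\Gamma_1,\Gamma_2)$ it has a self-similar solution $\psi^*=\psi^0+t^{-1/2}\Phi(x/\sqrt t)$, and $\Phi\ne0$ whenever $q\neq0$ (Lemma 4.1).

We now describe the idea of the proof. As in [21], the electric force on the total momentum is a divergence. The relative momentum, however, is forced by the product of the density and the field, which carries no derivative. A direct use of the Green's function does not give enough decay of the density to control this term. We remove the forced part of the density by a normal form, in the spirit of [17], and this produces the cubic term in (1.2). What remains is a sound wave. It spreads over a ring, and so gains a power of $t$ in $L^p$ for $p>2$. Because of this gain, the reduction to (1.2) requires no smallness of scale-invariant norms, only a bound on one of them (Proposition 5.1). We recover that bound from (1.2), using either smallness or symmetry.

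Throughout, $\Lambda=(-\Delta)^{1/2}$, $\hat f(\xi)=\int e^{-\mathrm ix\cdot\xi}f\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^2)}$. The letters $C$ and $c_0$ denote positive constants. Our main results are the following.

**Theorem 1.1 (Nonlinear profile).** *There is $\varepsilon_0>0$ with the following property. If*

$$
\varepsilon:=\sum_i\Big(|\Gamma_i|+\|\rho_{i,0}-1\|_{H^4}+\|(1+|x|)(\rho_{i,0}-1)\|_1+\|u_{i,0}-V_i(1)\|_{H^4\cap L^1}\Big)\le\varepsilon_0,
$$

*then (1.1) has a unique global classical solution. With $\delta=1/500$, for $t\ge1$ and $2\le p\le\infty$,*

$$
\|E-\operatorname{Re}(e^{\mathrm i\omega t}\psi^*)\|_p+\|u_i-V_i-e_i\theta_i\omega\operatorname{Im}(e^{\mathrm i\omega t}\psi^*)\|_p\le Ct^{-\frac12+\frac1p-\delta},
$$

$$
\|\rho_i-1-\mathcal N(\psi^*,V_1,V_2)-e_i\theta_i\operatorname{Re}(e^{\mathrm i\omega t}\operatorname{div}\psi^*)\|_\infty\le Ct^{-1-\delta}.
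$$

**Theorem 1.2 (Arbitrary charge and circulations).** *Let $\bar n_i,\Omega_i$ be any real radial Schwartz functions, and let*

$$\rho_{i,0}=1+R^{-2}\bar n_i(x/R),\qquad u_{i,0}=R^{-1}(\nabla^\perp\Delta^{-1}\Omega_i)(x/R).$$

*If $R$ is large enough, (1.1) has a unique global classical solution, and for $t\ge1$*

$$\|(u_1,u_2,E)\|_\infty\le Ct^{-1/2},\qquad \|\rho_i-1\|_\infty\le Ct^{-1}.$$

*Set*

$$\Psi=e^{-\mathrm i\omega t}\big(E+\tfrac{\mathrm i}\omega\mathbb Q(\rho_1u_1-\rho_2u_2)\big),\qquad N=\frac{m_1\rho_1+m_2\rho_2}{m_1+m_2}-1 .$$

*Every sequence $\lambda\to\infty$ has a subsequence along which $(\lambda\Psi,\lambda^2N)(\lambda x,\lambda^2t)$ converges, locally uniformly on $\mathbb R^2\times(0,\infty)$, to $(\psi,\mathcal N(\psi,V_1,V_2))$, where $\psi$ solves (1.4).*

**Theorem 1.3 (The Huygens wave).** *Define $H$ and $\Theta$ by*

$$\hat H(\xi,t)=\cos(c|\xi|t)\,e^{-\nu|\xi|^2t},\qquad \Theta=\frac{q^2+2m_1\Gamma_1^2+2m_2\Gamma_2^2}{32\pi(c_1^2+c_2^2)} .$$

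*Each solution of Theorem 1.1 or Theorem 1.2 satisfies, for $t\geq2$,*

$$\|\rho_i(t)-1-\Theta(\log t)H(t)\|_2\le Ct^{-1/2}(\log t)^{2/3}.$$

**Remark 1.1.** For the linearized system the envelope is asymptotic to $\psi^0$. When $q\ne0$, the difference $\psi^*-\psi^0$ decays at the same rate as the solution. Thus linearization fails at leading order, however small the data are.

**Remark 1.2.** The linear Huygens wave has a constant strength, fixed by the initial mass and momentum. In Theorem 1.3 these play no role at leading order. The mass expelled from the cavity dominates them. For two identical fluids with the same data, Theorem 1.3 applies to the compressible Navier–Stokes system, with $\Theta=\Gamma^2/(16\pi c^2)$.

**Remark 1.3.** Increasing $R$ in Theorem 1.2 lowers the amplitude but does not change $q$ or $\Gamma_i$, so the limit equation remains strongly nonlinear. For large charge we do not prove that the limit is unique or self-similar, and we do not treat data without symmetry.

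**Corollary 1.4.** *If $(q,\Gamma_1,\Gamma_2)\ne0$, then for these solutions and large $t$,*

$$C^{-1}t^{-\frac12+\frac1p}\le\|(u_1,u_2,E)\|_p\le Ct^{-\frac12+\frac1p}\quad(2<p\le\infty),\qquad \lim_{t\to\infty}\frac{\sqrt t}{\log t}\|\rho_i-1\|_2=\frac{\Theta}{4\sqrt{\pi\nu}} .$$

Section 2 reformulates (1.1). Section 3 treats the Green's function, and Section 4 the limit system. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 and the corollary in Section 6. The Appendix contains an energy estimate.

## 2. Reformulation of the problem

Let $n_i=\rho_i-1$, $j_i=\rho_iu_i$ and $U=(n_1,n_2,j_1,j_2,E)$, and let $N$ be as in Theorem 1.2. Since $\theta_1+\theta_2=1$ and $m_1\theta_1=m_2\theta_2$,

$$n_i=N+e_i\theta_i\operatorname{div}E.\tag{2.1}$$

Using $E\operatorname{div}E=\operatorname{div}(E\otimes E-\frac12|E|^2I)$, we rewrite (1.1) as

$$
\begin{cases}
\partial_tn_i+\operatorname{div}j_i=0,\qquad \partial_tE+\mathbb Q(j_1-j_2)=0,\\
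m_i\partial_tj_i+c_i^2\nabla n_i-\mu_i\Delta j_i-\mu_i'\nabla\operatorname{div}j_i-e_iE=\operatorname{div}S_i+e_iNE,
\end{cases}\tag{2.2}
$$

where

$$
S_i=-m_i\frac{j_i\otimes j_i}{\rho_i}+\theta_i\Big(E\otimes E-\frac{|E|^2}2I\Big)-\big(P_i(\rho_i)-P_i(1)-c_i^2n_i\big)I-\mu_i\nabla(n_iu_i)-\mu_i'\operatorname{div}(n_iu_i)I .
$$

From now on we translate time so that the data are given at a time $T\ge1$, chosen later. We put $\vartheta=\omega(t-T)$. To a triple $b=(\psi,v_1,v_2)$ we associate the oscillating state $U^\flat(b)$ with components

$$n_i^\flat=0,\qquad j_i^\flat=v_i+e_i\theta_i\omega\operatorname{Im}(e^{\mathrm i\vartheta}\psi),\qquad E^\flat=\operatorname{Re}(e^{\mathrm i\vartheta}\psi).$$

Let $b^0=(\psi^0,V_1,V_2)$. The smooth bounded function $U^\flat(b^0)$ solves (2.2) up to errors in $H^\infty$, because the terms of size $|x|^{-1}$ cancel. After subtracting it, the density–velocity equations form a symmetrizable hyperbolic–parabolic system, coupled to $E$ by terms bounded on $H^4$. The standard local theory [7, 12] gives a unique solution with

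$$U-U^\flat(b^0)\in C_tH^4,\qquad \nabla u_i\in L^2_tH^4 .$$

It continues as long as this $H^4$ norm stays bounded and $|n_i|\le1/2$. Uniqueness in our theorems refers to this class.

Next define

$$S_i^\flat=-m_ij_i^\flat\otimes j_i^\flat+\theta_i\big(E^\flat\otimes E^\flat-\tfrac12|E^\flat|^2I\big),\qquad g_i=\frac{\operatorname{div}S_i^\flat+e_i\mathcal N(b)E^\flat}{m_i},$$

$$\mathcal F(\vartheta,b)=\Big(\frac{\mathrm i}\omega e^{-\mathrm i\vartheta}\mathbb Q(g_1-g_2),\ \mathbb Pg_1,\ \mathbb Pg_2\Big)=\sum_{|l|\le3}e^{\mathrm il\vartheta}\mathcal F_l(b).$$

We write $B$ for any product of two components of $b$ or $\bar b$. Up to Riesz transforms, each $\mathcal F_l$ consists of terms $\nabla B$ and $\mathcal N(b)b$.

Since $m_i\theta_i^2\omega^2=\theta_i$, the mean of $S_i^\flat$ over $\vartheta$ is $\langle S_i^\flat\rangle=-m_iv_i\otimes v_i-\frac14\theta_i|\psi|^2I$. The coefficient of $e^{\mathrm i\vartheta}$ in $S_i^\flat$ is $\frac{\mathrm i\omega}2m_ie_i\theta_i(v_i\otimes\psi+\psi\otimes v_i)$. Consequently

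$$(c_1^2+c_2^2)\,\mathcal N(b)=\Delta^{-1}\operatorname{div}\operatorname{div}\langle S_1^\flat+S_2^\flat\rangle,\tag{2.3}$$

and (1.2) is exactly

$$\partial_tb=\mathcal Lb+\mathcal F_0(b),\qquad \mathcal L=\operatorname{diag}\big(\kappa,\tfrac{\mu_1}{m_1},\tfrac{\mu_2}{m_2}\big)\Delta .$$

Suppose $b$ is axisymmetric, that is, $\psi$ is a radial field and the $v_i$ are azimuthal fields. Then $\operatorname{div}(v_i\otimes v_i)$ and $\mathcal N\psi$ are gradients, while $\operatorname{div}(\bar v\otimes\psi+\psi\otimes\bar v)$ is divergence free. Hence

$$\mathcal F_0(b)=\big(\tfrac{\mathrm i\omega}2\mathcal N(b)\psi,\,0,\,0\big)\quad\text{for axisymmetric }b.\tag{2.4}$$

## 3. Green's function of the linearized system

In the linearization of (2.2), each $\mathbb Pj_i$ solves a heat equation. For the remaining unknowns set $\alpha_i=\Lambda^{-1}\operatorname{div}j_i$ and

$$y=(N,M,Z,J),\qquad M=\frac{m_1\alpha_1+m_2\alpha_2}{m_1+m_2},\quad Z=\Lambda^{-1}\operatorname{div}E,\quad J=\alpha_1-\alpha_2 .$$

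With $k=|\xi|$ we find $\partial_t\hat y=A(k)\hat y$, where

$$
A(k)=\begin{pmatrix}0&-k&0&0\\ c^2k&-2\nu k^2&*k^2&*k^2\\ 0&0&0&-1\\ *k&*k^2&\omega^2-2\omega(\operatorname{Im}\kappa)k^2&-2(\operatorname{Re}\kappa)k^2\end{pmatrix}.\tag{3.1}
$$

The stars are real constants whose values play no role.

### 3.1. Long waves

**Lemma 3.1.** *For small $k$ the eigenvalues of $A(k)$ are $\lambda_\pm,\lambda_p,\bar\lambda_p$, where*

$$\lambda_\pm=\pm\mathrm ick-\nu k^2+O(k^3),\qquad \lambda_p=\mathrm i\omega-\kappa k^2+O(k^3).$$

*They and their eigenprojections are analytic in $k$. The acoustic projection $\Pi=\Pi_++\Pi_-$ satisfies $\Pi(0)=\operatorname{diag}(1,1,0,0)$. The eigenvalue $\lambda_p$ has analytic left and right eigenvectors with $\ell_p\cdot r_p=1$ and*

$$\ell_p(0)=(0,0,1,\mathrm i/\omega),\qquad r_p(0)=(0,0,1/2,-\mathrm i\omega/2).$$

*The first component of $r_p$ is $O(k^2)$.*

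*Proof.* Write $A=A_0+kA_1+k^2A_2$ and apply analytic perturbation theory [6]. The eigenvalues $\pm\mathrm i\omega$ of $A_0$ are simple, and $0$ is semisimple. On the range of $\Pi$, the matrix $A/k$ is analytic and has the simple eigenvalues $\pm\mathrm ic$ at $k=0$. This gives analyticity.

The last two columns of $A_1$ vanish. So the coupling of the two blocks does not affect the eigenvalues to order $k^2$, and the expansions can be read from the diagonal blocks. Finally, the first row of (3.1) gives $\lambda_p(r_p)_1=-k(r_p)_2=O(k^2)$. ∎

Fix a small $k_0\le1/4$. Let $\chi$ be a smooth radial Fourier cutoff, equal to $1$ for $k\le k_0$ and to $0$ for $k\ge2k_0$.

We write $\mathcal M^\sigma f$ for any finite sum of terms $e^{\mathrm il\vartheta}\varphi(D)f'$, with $l\in\mathbb Z$. Here $f'$ is a component of $f$ or $\bar f$, and the symbol $\varphi$ is supported in $|\xi|\le1$ and satisfies $|\partial^\gamma\varphi|\le C_\gamma|\xi|^{\sigma-|\gamma|}$. By the Mikhlin and Bernstein inequalities,

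$$\|\mathcal M^\sigma f\|_p\le C\|\nabla^nf\|_r\qquad(0\le n\le\sigma,\quad 1<r<\infty,\quad r\le p\le\infty).$$

**Lemma 3.2.** *Let $\varphi$ be such a symbol, supported in $k\le2k_0$. Let $1<r\le2\le p\le\infty$ and*

$$\beta=\frac\sigma2+\frac1r-\frac1p>0,\qquad d=\frac12\min\Big\{\frac1r-\frac12,\ \frac12-\frac1p\Big\}.$$

*Then, with $\Delta_j$ the Littlewood–Paley projections,*

$$\|\Delta_je^{\tau A}\Pi\varphi(D)f\|_p\le C4^{j\beta}(2^j\tau)^{-2d}e^{-c_04^j\tau}\|\Delta_jf\|_r,\tag{3.2}$$

$$\|e^{\tau A}\Pi\varphi(D)f\|_p\le C\tau^{-\beta-d}\|f\|_r .\tag{3.3}$$

*Proof.* On $k\sim2^j$, the symbol $\varphi\,\Pi_\pm e^{\tau(\lambda_\pm\mp\mathrm ick)}$ has derivatives of order $n$ bounded by $C2^{j(\sigma-n)}e^{-c_04^j\tau}$. Its localization to this annulus therefore has a kernel of $L^1$ norm at most $C2^{j\sigma}e^{-c_04^j\tau}$.

The dispersive estimate for the planar wave equation is $\|e^{\pm\mathrm ic\tau\Lambda}\Delta_j\|_{1\to\infty}\le C4^j(2^j\tau)^{-1/2}$. Interpolate it with the $L^2$ bound, to the dual exponents whose reciprocals are $\frac12\pm2d$. Bernstein's inequality then gives (3.2). Since $\beta>d$, summation in $j$ gives (3.3). ∎

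To keep track of scaling, we write

$$f=O_p(t^{-\alpha})\quad\text{if}\quad\|f(t)\|_p\le Ct^{-\alpha+1/p}.$$

The exponents $\alpha$ add under Hölder's inequality. Suppose that $G(\tau)$ obeys the bound (3.3) and that $F=O_r(t^{-\alpha})$. Split $\int_T^tG(t-s)F(s)\,ds$ into its *early part* $s\le t/2$ and its *late part* $s\ge t/2$. Direct integration shows that each part is

$$O_p\big(t^{1-\alpha-\sigma/2-d}\big),\tag{3.4}$$

provided $\alpha<1+1/r$ for the early part and $\beta+d<1$ for the late part. The same rule holds for $e^{\tau\mathcal L}$, with $d=0$ and any $r\le p$.

### 3.2. Middle and short waves

**Lemma 3.3.** *For $k\ge k_0$, solutions of the linearized system satisfy $|\hat U(\xi,t)|\le Ce^{-c_0(t-s)}|\hat U(\xi,s)|$.*

*Proof.* This is clear for $\mathbb Pj_i$. Omitting hats, put

$$\mathcal E=\sum_i(c_i^2|n_i|^2+m_i|\alpha_i|^2)+|Z|^2,\qquad I=\operatorname{Re}\sum_im_i\alpha_i\bar n_i .$$

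Since $n_1-n_2=kZ$,

$$\dot{\mathcal E}=-2k^2\sum_i\nu_i|\alpha_i|^2,\qquad \dot I=k|Z|^2+\sum_i\big(c_i^2k|n_i|^2-\nu_ik^2\operatorname{Re}(\alpha_i\bar n_i)-m_ik|\alpha_i|^2\big).$$

For small $\varsigma>0$, the quantity $\mathcal E-\varsigma k(1+k^2)^{-1}I$ is equivalent to $\mathcal E$. By Young's inequality it decays at the rate $c_0k^2/(1+k^2)$. ∎

## 4. The limit system

The profile is constructed by the usual fixed point method for self-similar solutions, cf. [1]. Let $\mathcal Y$ be the space of complex radial vector fields with finite norm $\max_{n\le3}\sup_x(1+|x|)^3|\nabla^n\Phi|$.

**Lemma 4.1.** *If $\varepsilon_1=|q|+|\Gamma_1|+|\Gamma_2|$ is small, (1.4) has a solution $\psi^*=\psi^0+t^{-1/2}\Phi(x/\sqrt t)$ with $\|\Phi\|_{\mathcal Y}\le C|q|\varepsilon_1^2$. It is unique among solutions of this form with $\|\Phi\|_{\mathcal Y}\le|q|$. The triple $b^*=(\psi^*,V_1,V_2)$ solves (1.2), and $\Phi\ne0$ if $q\ne0$.*

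*Proof.* By scaling, (1.4) is the equation

$$\Phi=\frac{\mathrm i\omega}2\int_0^1e^{(1-s)\kappa\Delta}\big[s^{-3/2}F(\cdot/\sqrt s)\big]ds,\qquad F=\big(\mathcal N(b^*)\psi^*\big)(1).$$

The integral is a bounded linear function of $F\in\mathcal Y$. Indeed, for $s\le1/2$ we differentiate the Gaussian kernel. The bracket is bounded by $C(s+|x|^2)^{-3/2}\|F\|_{\mathcal Y}$, so the integrand has $\mathcal Y$ norm at most $Cs^{-1/2}\|F\|_{\mathcal Y}$. For $s\ge1/2$ we differentiate $F$.

Moreover

$$\Delta^{-1}\operatorname{div}\operatorname{div}(V_i\otimes V_i)=\int_{|x|}^\infty|V_i|^2\,\frac{dr}r .\tag{4.1}$$

So for $\|\Phi\|_{\mathcal Y}\le|q|$, the function $\mathcal N(b^*)(1)$ and its derivatives up to order three are $O(\varepsilon_1^2(1+|x|)^{-2})$. On this ball $\|F\|_{\mathcal Y}\le C|q|\varepsilon_1^2$, and $\Phi\mapsto F$ has Lipschitz constant $C\varepsilon_1^2$. The contraction principle applies, and (2.4) gives (1.2).

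By (4.1), $\mathcal N(b^*)<0$ wherever $\psi^*\ne0$. So for $q\ne0$ the function $\psi^*$ does not solve the linear equation, and $\Phi\ne0$. ∎

The next lemma replaces smallness in the axisymmetric case. It combines the $L^p$ dissipativity of $\kappa\Delta$ for $p$ near $2$, cf. [14], with Nash's argument [13]. Fix

$$p_*=2+\frac{\operatorname{Re}\kappa}{2|\kappa|}\in(2,5/2],\qquad \gamma_*=\frac12-\frac1{p_*}.$$

**Lemma 4.2.** *Let $\mathcal V(x,t)$ be real and bounded, and let $S(t,s)$ be the propagator of $\partial_t\psi=\kappa\Delta\psi+\mathrm i\mathcal V\psi$. Then $S(t,s)$ is a contraction on $L^{p_*}$, and*

$$\|S(t,s)f\|_{p_*}\le C(t-s)^{-\gamma_*}\|f\|_{L^{2,\infty}},$$

*with $C$ independent of $\mathcal V$.*

*Proof.* For $2\le p\le p_*$ the potential drops out of the $L^p$ identity, and

$$\frac1p\frac d{dt}\int|\psi|^p\le-\big(\operatorname{Re}\kappa-(p-2)|\kappa|\big)\int|\psi|^{p-2}|\nabla\psi|^2 .$$

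So the $L^2$ and $L^{p_*}$ norms decrease. Take $p=p_*$ and $g=|\psi|^{p/2}$. Then $\frac d{dt}\|g\|_2^2\le-c_0\|\nabla g\|_2^2$, while

$$\|g\|_2\le C\|\nabla g\|_2^{1-2/p}\|g\|_{4/p}^{2/p}=C\|\nabla g\|_2^{1-2/p}\|\psi\|_2 .$$

Integration gives $\|S\|_{2\to p}\le C\tau^{-\gamma_*}$, where $\tau=t-s$. The adjoint equation has the same form, so $\|S\|_{p'\to p}\le C\tau^{-2\gamma_*}$.

Now let $\|f\|_{L^{2,\infty}}=1$ and cut $f$ at height $\tau^{-1/2}$. The large part has $L^{p'}$ norm at most $C\tau^{\gamma_*}$, and the small part has $L^p$ norm at most $C\tau^{-\gamma_*}$. The lemma follows. ∎

## 5. Estimates for the nonlinear system

### 5.1. Decomposition of the solution

For a solution $U$, define the envelope $b=(\psi,v_1,v_2)$, the acoustic part $a$ and the short-wave part $U^h$ by

$$\psi=-e^{-\mathrm i\vartheta}\nabla\Lambda^{-1}\chi\,\ell_p(\Lambda)\cdot y,\qquad v_i=\chi\mathbb Pj_i,\qquad a=\chi\Pi(\Lambda)y,\qquad U^h=(1-\chi)U.$$

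Put $W=U-U^\flat(b)$. Lemma 3.1 and (2.1) give $W=\mathcal M^0a+\mathcal M^1b+U^h$.

We write $\mathcal R$ for any product of a component of $U$, a component of $W$ and a smooth function of $U$. The $n_i$ are components of $W$. Hence $NE$ is a sum of terms $\mathcal R$, and $S_i-S_i^\flat$ is a sum of terms $\mathcal R$ and $\nabla\mathcal R$.

The forces $e_iNE$ cancel in the equation for $M$, so $\Pi(0)$ annihilates them. Therefore

$$\partial_tb=\mathcal L'b+\mathcal M^1B+\mathcal M^0\mathcal R,\qquad \partial_ta=Aa+\sum_{|l|\le2}e^{\mathrm il\vartheta}\varphi_l(D)B_l+\mathcal M^1\mathcal R .\tag{5.1}$$

Here $\mathcal L'$ is $\mathcal L$ with $\kappa\Delta$ replaced by $\lambda_p(\Lambda)-\mathrm i\omega$. The sum is the contribution of the stresses $S_i^\flat$. Each $B_l$ is a vector of terms $B$, and each symbol $\varphi_l$ has order one and takes values in the range of $\Pi$.

On that range, $(\mathrm il\omega-A)^{-1}$ has order $-1$ for $l=0$ and order $0$ otherwise. Define

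$$\tilde a=a-a^c,\qquad a^c=\sum_le^{\mathrm il\vartheta}(\mathrm il\omega-A)^{-1}\varphi_l(D)B_l .$$

By (2.3) and the upper left block of (3.1), $a^c=(\chi\mathcal N(b),0,0,0)+\mathcal M^1B$. We obtain

$$\partial_t\tilde a=A\tilde a-(\chi\,\partial_t\mathcal N(b),0,0,0)+\mathcal M^1\partial_tB+\mathcal M^1\mathcal R,\tag{5.2}$$

where the total source lies in the range of $\Pi$. We also obtain

$$W=\mathcal M^0\tilde a+\mathcal M^0B+\mathcal M^1b+U^h,\tag{5.3}$$

$$N=\mathcal N(b)+\tilde a_1+N',\qquad N'=\mathcal M^1B+\mathcal M^2b+(1-\chi)N .\tag{5.4}$$

In (5.4), $\tilde a_1$ is the first component of $\tilde a$, and we used the last assertion of Lemma 3.1.

Keeping the leading part of each symbol in the equation for $b$ gives

$$\partial_tb=\mathcal Lb+\chi\mathcal F(\vartheta,b)+f,\tag{5.5}$$

$$f=\mathcal M^3b+\mathcal M^2B+\mathcal M^1\mathcal R+\mathcal M^0\big[\mathcal N(b)W+N'E+\tilde a_1E\big].$$

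Finally, write $\tilde a=a^f+a^d$, where $a^f=e^{(t-T)A}\tilde a(T)$ is the free wave and $a^d$ is the Duhamel integral.

### 5.2. Reduction to the limit system

Let $\eta=1/100$ and $1/r_0=1-\eta/2$. We assume the following scale-invariant bounds at time $T$:

$$
\begin{gathered}
|q|+|\Gamma_1|+|\Gamma_2|+\|\hat a(T)\|_\infty\le M_0,\qquad \|\nabla^nU(T)\|_2\le M_0T^{-n/2}\quad(2\le n\le4),\\
\|\nabla^n(b-\chi b^0)(T)\|_{4/3}\le M_0T^{\frac14-\frac n2},\qquad \|\nabla^na(T)\|_{r_0}\le M_0T^{-1+\frac1{r_0}-\frac n2}\quad(0\le n\le3).
\end{gathered}\tag{5.6}
$$

Sound needs some time to disperse. We account for this initial layer with the weight

$$h(t)=\min\Big\{1,\ t^{-\eta}\Big(\frac t{t-T}\Big)^{1/10}\Big\},\qquad\text{for which}\quad\int_T^\infty h(s)\frac{ds}s\le CT^{-\eta}.$$

Let $X$ be the supremum over $[T,T_1]$ of

$$
\begin{aligned}
&\|b-b^0\|_2+t^{\frac54}\|\Lambda^{5/2}b\|_2+t^{\frac54}\|U^h\|_{H^2}+t^{1-\eta}\|\nabla^2U\|_{H^2}\\
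&\qquad+\sum_{n=0}^1t^{\frac n2}\big(t^{\frac12-\eta}\|\nabla^na^d\|_2+t^{\frac35+3\eta}\|\nabla^na^d\|_{5/2}\big).
\end{aligned}
$$

**Proposition 5.1.** *For any $K,M_0\ge1$ there are $C$ and $T_0$ with the following property. Let $T\ge T_0$, and let $U$ be a solution on $[T,T_1]$ satisfying (5.6) and*

$$\|b(t)\|_{p_*}\le Kt^{-\gamma_*}.\tag{5.7}$$

*Then the following hold on $[T,T_1]$.*

*(i) $X\le C$.*

*(ii) There is $\tilde b$, with Fourier support in $k\le2k_0$, such that $b-\tilde b=O_r(t^{-3/2})$ for $5/3\le r\le2$, $\|\Lambda^{5/2}\tilde b\|_2\le Ct^{-5/4}$, and*

$$\partial_t\tilde b=\mathcal L\tilde b+\mathcal F_0(\tilde b)+\tilde f,\qquad \|\tilde f\|_2+t^{-1/10}\|\Lambda^{-1/5}\tilde f\|_2\le C\,h(t)/t.\tag{5.8}$$

*It is axisymmetric if $U$ is.*

*(iii) For $t\ge2T$, $\ \|N-\mathcal N(b)\|_\infty+\|\operatorname{div}(E-E^\flat)\|_\infty\le Ct^{-1-\eta}$.*

*Proof.* In this proof $C$ depends on $K$ and $M_0$, while $C_X$ may also depend on an assumed bound for $X$. We take $T$ so large that $C_XT^{-\eta}\le1$ for each such constant, and we prove $X\le C$. At time $T$ this bound holds by (5.6). So (i) follows by continuity, with $2C$ as the assumed bound.

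*Step 1: the free wave.* By (5.6), $\nabla^n\tilde a(T)=O_r(T^{-1-n/2})$ for $n\le2$ and $r_0\le r\le2$. We claim that for $n=0,1$,

$$\nabla^na^f=O_2(t^{-1-\frac n2+\eta}),\qquad \|\nabla^na^f\|_{5/2}\le C\,h(t)\,t^{-\frac35-\frac n2}.\tag{5.9}$$

For $t\ge2T$ use (3.3) with $r=r_0$, where $d\ge1/20$ for $p\ge5/2$. This also gives $\|\mathcal M^0a^f\|_\infty\le Ct^{-1-\eta}$.

For $t\le2T$ the $L^2$ bounds at time $T$ persist, and they give (5.9) with $1$ in place of $h$. On the other hand, (3.2) with $(r,p)=(5/3,5/2)$ bounds $\|\nabla^na^f\|_{5/2}$ by

$$C(t-T)^{-\frac1{10}}T^{-\frac25-\frac n2}\sum_j2^{\frac{3j}{10}}\min\{1,(2^j\sqrt T)^{-1}\}\le C\Big(\frac T{t-T}\Big)^{\frac1{10}}T^{-\frac1{20}-\frac35-\frac n2}.$$

This proves (5.9).

*Step 2: the error terms.* Interpolation between $L^2$ and $\dot H^{5/2}$, applied to $b-b^0$, gives

$$\nabla^nb=O_p(t^{-\frac{1+n}2})\quad\text{for}\quad n=0,\ p>2;\qquad n=1,\ p\ge2;\qquad n=2,\ 2\le p\le4,\tag{5.10}$$

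with constant $C_X$. From (5.3), (5.4) and (5.9), again with constant $C_X$,

$$\nabla^nW=O_{5/2}(t^{-1-\frac n2})\quad(n=0,1),\qquad N'=O_{5/2}(t^{-\frac32}).\tag{5.11}$$

Also $\|W\|_2\le C_Xt^{-1/2+\eta}$ and $\|\nabla W\|_{H^1}\le C_Xt^{-1+\eta}$. By the Gagliardo–Nirenberg inequality and the choice of $T$, we have, with constant $1$,

$$W=O_p(t^{-\frac12-\frac15})\quad(2\le p\le\infty),\qquad \nabla W=O_5(t^{-1}).\tag{5.12}$$

In particular $U$ is small in $W^{2,\infty}$. Hölder's inequality with exponents $5$ and $5/2$ now gives, with constant $C_X$,

$$\mathcal R,\ \nabla B=O_{5/3}(t^{-\frac32}),\qquad \nabla\mathcal R,\ \nabla^2B,\ \mathcal N(b)W,\ N'E=O_{5/3}(t^{-2}).\tag{5.13}$$

Let $Y_0=\sup\sqrt t\,\|b\|_\infty$. We claim that

$$\|f\|_2+t^{-1/10}\|\Lambda^{-1/5}f\|_2\le C\big(1+Y_0^{1-p_*/10}\big)h(t)/t.\tag{5.14}$$

Recall that $L^{5/3}\subset\dot H^{-1/5}$. The term $\mathcal M^3b$ is at most $C_Xt^{-5/4}$ in both $L^2$ and $\dot H^{-1/5}$. The terms covered by (5.13) are at most $C_Xt^{-7/5}$ in both spaces. In $\tilde a_1E$ we put $\tilde a$ in $L^{5/2}$ and $E$ in $L^5$ or $L^{10}$. The part $a^d$ gains the factor $C_Xt^{-3\eta}\le h$. For $a^f$ we use (5.9) and (5.12), and interpolate $b$ between (5.7) and $L^\infty$. This proves (5.14).

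*Step 3: the size of $b$.* Fix $p_1\in(2,p_*)$. By interpolation with (5.7),

- $B=O_{p_1}(t^{-1})$ with constant $CY_0^{2-p_*/p_1}$;
- $\mathcal N(b)b=O_{p_1/2}(t^{-3/2})$ with constant $CY_0^{3-2p_*/p_1}$.

Both powers of $Y_0$ are less than one. Apply Duhamel's formula to (5.5). Rule (3.4) with $p=\infty$ applies to these two terms, because $\frac12+\frac1{p_1}<1$ and $\frac12<\frac2{p_1}<1$. For $f$ use (5.14) and the $L^2\to L^\infty$ bound of $e^{\tau\mathcal L}$. We get $Y_0\le C(1+Y_0^\sigma)$ for some $\sigma<1$, so $Y_0\le C$.

Now use the same formula with $p=2$, with $B=O_2(t^{-1})$ and $\mathcal N(b)b=O_{4/3}(t^{-3/2})$. It gives $\|b-b^0\|_2\le C$. Hence $b=O_p(t^{-1/2})$ with constant $C$, for each $p>2$.

*Step 4: the derivatives of $b$.* Put

$$Y_1=1+\sup\big(t\|\nabla^2b\|_2+t^{11/10}\|\nabla^2b\|_{5/2}\big),\qquad Y_2=1+\sup t^{5/4}\|\Lambda^{5/2}b\|_2 .$$

Interpolation gives $Y_1\le CY_2^{22/25}$. We use the inequality $\|\nabla b\|_p^2\le C\|b\|_{p_2}\|\nabla^2b\|_{p_3}$, valid for $2/p=1/p_2+1/p_3$. It shows that $\nabla b=O_p(t^{-1})$ for $5/2\le p\le5$, with constant $CY_1^{1/2}$.

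Thus $W=O_{5/2}(t^{-1})$ and $\nabla U=O_5(t^{-1})$ hold with constant $CY_1^{1/2}$, and $\nabla W=O_{5/2}(t^{-3/2})$ holds with constant $CY_1$. So the bounds on $\mathcal R,\nabla\mathcal R,\nabla B,\nabla^2B$ in (5.13) hold with constant $CY_1$.

The source $F$ in the first equation of (5.1) therefore satisfies $F=O_{5/3}(t^{-3/2})$ and $\nabla F=O_{5/3}(t^{-2})$, with constant $CY_1$. The symbol of $e^{\tau\mathcal L'}$ is bounded by $e^{-c_0k^2\tau}$, so (3.4) holds for it with $p=2$ and $d=0$. In the early part we put $\Lambda^{5/2}$ on the kernel. In the late part we put one derivative on $F$, so that $\beta=\frac34+\frac1{10}<1$. The data are controlled by (5.6).

We obtain $Y_2\le CY_1\le CY_2^{22/25}$, hence $Y_2\le C$. All the constants in Step 2 can now be taken to be $C$, and (5.5) gives

$$\|\partial_tb\|_2\le C/t,\qquad \partial_tB=O_r(t^{-2})\quad(1<r\le2).\tag{5.15}$$

*Step 5: the forced wave.* The source in (5.2) has the form $\mathcal M^0\partial_tB+\mathcal M^1\mathcal R$. We apply Lemma 3.2 and (3.4) as follows.

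- In the late part, use $\partial_tB,\nabla\mathcal R=O_{5/3}(t^{-2})$. For the norms below, $\beta+d\le3/4$.
- In the early part, use $\partial_tB=O_{r_0}(t^{-2+\eta})$. Also use $\mathcal R=O_{5/3}(t^{-3/2})$, leaving its derivative on the kernel.

In each case $d\ge1/20=5\eta$ when $p\ge5/2$. So for $n=0,1$,

$$\nabla^na^d=O_2(t^{-1-\frac n2+\eta}),\qquad \nabla^na^d=O_{5/2}(t^{-1-\frac n2-4\eta}),\qquad \|\mathcal M^0a^d\|_\infty\le Ct^{-1-4\eta}.$$

*Step 6: the short waves.* By the Moser inequalities, the second derivatives of the right side of (2.2) are bounded in $L^2$ by

$$C\|U\|_\infty\|\nabla^2U\|_{H^2}\le C_Xt^{-3/2+\eta}.$$

Also $\|U^h(T)\|_{H^2}\le CT^{-2}$. Lemma 3.3 yields $\|U^h\|_{H^2}\le Ct^{-5/4}$. Then (5.3) gives $\|\nabla^2U\|_2\le Ct^{-1+\eta}$, and Lemma 7.1 gives the same bound for $\nabla^4U$. This proves (i).

*Step 7: averaging.* Put $\tilde b=b-w$, where $w=\chi\sum_{l\ne0}(\mathrm il\omega)^{-1}e^{\mathrm il\vartheta}\mathcal F_l(b)$. Then (5.8) holds with

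$$\tilde f=f+\mathcal Lw-\chi\sum_{l\ne0}\frac{e^{\mathrm il\vartheta}}{\mathrm il\omega}\partial_t\mathcal F_l(b)-(1-\chi)\mathcal F_0(b)+\big(\mathcal F_0(b)-\mathcal F_0(\tilde b)\big).$$

For $5/3\le r\le2$, (5.10) gives $\mathcal F_l(b)=O_r(t^{-3/2})$ and $\nabla\mathcal F_l(b)=O_r(t^{-2})$. The bounds on $w$ follow. Together with (5.15), they show that each term of $\tilde f-f$ is $O_r(t^{-2})$. This proves (ii).

For (iii), use (5.3), (5.4) and the $L^\infty$ bounds of Steps 1 and 5. The terms $\mathcal M^1B$ and $\mathcal M^2b$ are bounded in $L^\infty$ by $C(\|\nabla B\|_4+\|\nabla^2b\|_4)\le Ct^{-5/4}$. The short-wave parts of $N$ and of $\operatorname{div}E=n_1-n_2$ obey the same bound by Step 6. ∎

By (i), the solution can be continued as long as (5.7) holds. It remains to improve (5.7).

### 5.3. Proof of Theorem 1.1

Take $K=M_0=1$. We choose $T$ large first, and then $\varepsilon_0$ small.

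The function $\rho_{1,0}-\rho_{2,0}-\operatorname{div}\psi^0(T)$ has mean zero and a finite first moment, so it is the divergence of an $L^1$ field. Also $j_i(T)-V_i(T)\in L^1$. By Lemma 3.1, both $(b-\chi b^0)(T)$ and $a(T)$ therefore have the form $\mathcal M^0g$, with $\|g\|_1\le C(T)\varepsilon$. For small $\varepsilon$, (5.6) holds, (5.7) holds strictly at time $T$, and $\|(b-b^*)(T)\|_{L^{4/3}\cap L^2}\le T^{-1}$.

On an interval where (5.7) holds, put $z=\tilde b-b^*$ and $D=\sup t^\eta\|z\|_2$. Then

$$\partial_tz=\mathcal Lz+\mathcal F_0(\tilde b)-\mathcal F_0(b^*)+\tilde f .$$

As long as $DT^{-\eta}\le1$, interpolation with $\dot H^{5/2}$ shows that $\tilde b$ and $b^*$ are $O_p(t^{-1/2})$ for $p\ge p_*$, with constant $C\varepsilon'$, where

$$\varepsilon'=\varepsilon+(DT^{-\eta})^{3/5}.$$

By Hölder's inequality, the differences of the quadratic terms $B$ are $O_{4/3}(t^{-1-\eta})$, and the differences of the cubic terms are $O_{4/3}(t^{-3/2-\eta})$. In both cases the constant is $C\varepsilon'D$. By (5.8), the forcing contributes at most

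$$C\int_T^t(t-s)^{-1/10}s^{-9/10}h(s)\,ds\le Ct^{-\eta}$$

to $\|z(t)\|_2$, and the datum $z(T)$ contributes no more. Rule (3.4) gives $D\le C+C\varepsilon'D$. For $T$ large and $\varepsilon$ small, continuity yields $D\le2C$.

It follows that $t^{\gamma_*}\|b\|_{p_*}\le C\varepsilon'+CT^{-1/2}\le1/2$, which improves (5.7). So the solution is global.

Interpolating once more, we find that $\nabla^n(b-b^*)=O_p(t^{-(1+n)/2-\eta/5})$ for $n=0,1$ and $2\le p\le\infty$. The inequality $\|g\|_\infty\le C\|g\|_4^{1/2}\|\nabla g\|_4^{1/2}$ then gives $\|\mathcal N(b)-\mathcal N(b^*)\|_\infty\le Ct^{-1-\eta/5}$.

The theorem now follows from (5.12), Proposition 5.1(iii), (2.1) and $u_i=j_i-n_iu_i$. Undoing the time translation changes the profiles only by a relative error $O(1/t)$. ∎

### 5.4. Proof of Theorem 1.2

Take $T=R^2$. The initial momenta are azimuthal, so $M=J=0$ and $a(T)=\mathcal M^0(n_1,n_2)$. The differences $E-\psi^0$ and $u_i-V_i$ at time $T$ have the form $R^{-1}g(x/R)$, with fixed Schwartz fields $g$. Hence (5.6) holds with $M_0$ independent of $R$.

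By uniqueness the solution is axisymmetric. By (2.4), the system (5.8) for $\tilde b=(\tilde\psi,\tilde v_1,\tilde v_2)$ consists of forced heat equations for the $\tilde v_i$, and of the forced equation of Lemma 4.2 for $\tilde\psi$, with the real potential $\frac\omega2\mathcal N(\tilde b)$.

By (5.6), $\|b(T)\|_{L^{2,\infty}}+T^{\gamma_*}\|b(T)\|_{p_*}$ is at most a fixed multiple of $M_0$. Apply Lemma 4.2 and Duhamel's formula, with $\|\tilde f\|_2\le Ch/t$. On any interval where (5.7) holds, we obtain

$$t^{\gamma_*}\|b(t)\|_{p_*}\le C_0M_0+C(K,M_0)\,T^{-\eta},$$

where $C_0\ge1$ does not depend on $K$. Choose $K=2C_0M_0$ and then $R$ large. This improves (5.7), so the solution is global. The $L^\infty$ bounds follow from Proposition 5.1.

Now fix $R$ and put $b_\lambda=\lambda\tilde b(\lambda x,\lambda^2t)$. On compact time intervals in $(0,\infty)$, the family $b_\lambda-b^0$ is bounded in $H^{5/2}$ and uniformly Lipschitz in time with values in $L^2$. So a subsequence converges locally uniformly.

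In Duhamel's formula for (5.8), the datum differs from $b^0(T)$ by an $L^2$ function, and $\tilde f\in L^1_tL^2$. By dominated convergence, the contributions of these two terms tend to zero in $L^2$ as $t\to\infty$. In particular $\|\tilde v_i-V_i\|_2\to0$. By interpolation, the vortex part of $\mathcal N(b_\lambda)$ converges uniformly.

The bound $\|\mathcal N(b_\lambda)\psi_\lambda(s)\|_{4/3}\le Cs^{-3/4}$ lets us pass to the limit in the remaining integral. This gives (1.4). Finally, $\sqrt t\,\|\Psi-\tilde\psi\|_\infty$ and $t\|N-\mathcal N(\tilde b)\|_\infty$ tend to zero, by the bounds on $W$ in Step 2 and by Proposition 5.1. ∎

## 6. The Huygens wave

*Proof of Theorem 1.3.* Proposition 5.1 now holds for all $t\ge T$, and constants may depend on $T$. It suffices to consider large $t$. Since $\|H(t)-H(t-T)\|_2\le C/t$, the time translation is harmless.

Put $L=\log t$. We write $g\approx g'$ if $\|g-g'\|_2\le Ct^{-1/2}L^{1/2}\log L$.

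*Step 1: reduction to one integral.* By (2.1) and (5.4), $n_i\approx\tilde a_1$. By Lemma 3.1,

$$(e^{\tau A}\Pi)_{11}=\hat H(\xi,\tau)+O(ke^{-c_0k^2\tau}).$$

In Duhamel's formula for (5.2), every term with an extra factor $k$ is $O(t^{-1/2})$ in $L^2$. This follows from (3.4), because the sources are $O_{5/3}(t^{-3/2})$. The contribution of $a(T)$ is also $O(t^{-1/2})$, since $\hat a(T)$ is bounded. Therefore $\hat n_i\approx\mathcal I[\mathcal N(b)]$, where

$$\mathcal I[g]=-\chi\Big(\hat H(t-T)\hat g(T)+\int_T^t\hat H(t-s)\,\partial_s\hat g(s)\,ds\Big).$$

The difference $g=\mathcal N(b)-\mathcal N(\tilde b)$ is $O_r(t^{-2})$ for $5/3\le r\le2$. Integration by parts in $s$ produces a factor $k$ and shows that $\mathcal I[g]\approx0$. So we may replace $b$ by $\tilde b$.

*Step 2: bounds on the source.* Write $\mathcal N(b)=\mathcal K\mathcal B(b,b)$, where $\mathcal K$ is a multiplier with bounded symbol and $\mathcal B$ is a pointwise symmetric real-bilinear map. By (5.8),

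$$\partial_s\mathcal N(\tilde b)=\mathcal K\big(\Xi+2\mathcal B(\tilde b,\tilde f)\big),\qquad \Xi=2\mathcal B\big(\tilde b,\mathcal L\tilde b+\mathcal F_0(\tilde b)\big).$$

Take $1/r=1-1/L$ and $1/p=1/2-1/L$. By the Hausdorff–Young inequality, for $\tau\le t$,

$$\|e^{-c_0k^2\tau}\hat g\|_2\le C\tau^{-1/2}\|g\|_r,\tag{6.1}$$

with $C$ independent of $L$. Since $|b^0(s)|\le C(s+|x|^2)^{-1/2}$ and $\tilde b-b^0$ is bounded in $L^2\cap L^\infty$, we have $\|\tilde b\|_p+\|b^0\|_p\le C\sqrt L$.

Also $\|\tilde b(s')-\tilde b(s)\|_2\le C\ell$ for $s\le s'\le(1+\ell)s$ and $\ell\le1$. Interpolating this with the $\dot H^{5/2}$ bound, we find

$$\|\Xi(s)\|_r\le\frac{C\sqrt L}s,\qquad \|\Xi(s')-\Xi(s)\|_r\le\frac{C\sqrt L\,\ell^{1/5}}s,\qquad \|\mathcal B(\tilde b,\tilde f)\|_r\le\frac{C\sqrt L\,h(s)}s .\tag{6.2}$$

*Step 3: the times $s\ge\sqrt t$ are negligible.* Let $s_1=\sqrt t\,L^{20}$. By (6.1) and (6.2), the term with $\tilde f$ is $\approx0$. So is the contribution of $\Xi$ from $[\sqrt t,s_1]\cup[t/2,t]$.

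On $[s_1,t/2]$ take $\ell=L^{-10}$, and replace $\Xi(s)$ by its average $\Xi_\ell(s)$ over $[s,(1+\ell)s]$. The error is at most $Ct^{-1/2}L^{3/2}\ell^{1/5}$, which is negligible. Moreover $\|\partial_s\Xi_\ell\|_r\le C\sqrt L/(\ell s^2)$.

By Hausdorff–Young, the frequencies $k\le t^{-1/2}L^{-2}$ contribute at most $Ct^{-1/2}L^{-2}L^{3/2}$. For larger $k$ we integrate by parts in $s$. The function $\hat H(t-s)$ has a primitive bounded by $Ck^{-1}e^{-\nu k^2t/2}$. So these frequencies contribute at most

$$Ct^{-1/2}\cdot\sqrt t\,L^2\cdot\frac{\sqrt L}{\ell s_1}\le Ct^{-1/2}.$$

*Step 4: the times $s\le\sqrt t$ add coherently.* Here $|\hat H(t-s)-\hat H(t)|\le Cst^{-1/2}e^{-c_0k^2t}$ on the support of $\chi$. By (6.1) and (6.2) we may replace $\hat H(t-s)$ and $\hat H(t-T)$ by $\hat H(t)$. The integral is then exact, and

$$\hat n_i(t)\approx-\chi\hat H(t)\,\widehat{\mathcal N(\tilde b)}(\sqrt t)\approx-\chi\hat H(t)\,\widehat{\mathcal N(b^0)}(\sqrt t).\tag{6.3}$$

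The last step uses $\|\tilde b-b^0\|_2\|\tilde b+b^0\|_p\le C\sqrt L$.

By (1.3) and (4.1), $\mathcal N(b^0)(x,1)+\frac{2\Theta}\pi(1+|x|^2)^{-1}$ is integrable. The Fourier transform of $(1+|x|^2)^{-1}$ is $-2\pi\log k+O(1)$ for $k\le1$, and is bounded for $k\ge1$. By self-similarity,

$$\widehat{\mathcal N(b^0)}(\xi,s)=4\Theta\log\min\{k\sqrt s,1\}+O(1).$$

At $s=\sqrt t$ we have $4\log(k\sqrt s)=-L+4\log(k\sqrt t)$. The function $(1+|\log(k\sqrt t)|)\hat H(t)$ is $O(t^{-1/2})$ in $L^2$, and the range $k\ge t^{-1/4}$ is negligible. So (6.3) gives $\hat n_i(t)\approx\Theta L\hat H(t)$, which proves the theorem. ∎

*Proof of Corollary 1.4.* Plancherel's theorem and the Riemann–Lebesgue lemma give $t\|H(t)\|_2^2\to1/(16\pi\nu)$. This proves the statement on the densities. The upper bound for $(u_1,u_2,E)$ follows from (5.10) and (5.12).

For the lower bound, note that radial and azimuthal fields are orthogonal. Hence $|U^\flat(b^0)|\ge c_0/|x|$ for $|x|\ge C\sqrt t$, while $\|U-U^\flat(b^0)\|_2\le C$. So for a large fixed $R_1$, the $L^2$ norm of $(u_1,u_2,E)$ on $\{|x|\le R_1\sqrt t\}$ is at least $1$. Hölder's inequality completes the proof. ∎

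## 7. Appendix

The following is the energy method of Matsumura and Nishida [12], applied only to the highest derivatives.

**Lemma 7.1.** *If $U$ is sufficiently small in $W^{2,\infty}$ on $[T,t]$, then*

$$\|\nabla^4U(t)\|_2\le Ce^{-c_0(t-T)}\|\nabla^2U(T)\|_{H^2}+C\sup_{T\le s\le t}e^{-c_0(t-s)}\|\nabla^2U(s)\|_2 .$$

*Proof.* Write $n=(n_1,n_2)$, $u=(u_1,u_2)$, $\epsilon=\|(n,u)\|_{W^{2,\infty}}$ and $\mathcal A_i=\mu_i\Delta+\mu_i'\nabla\operatorname{div}$. Then

$$\partial_tn_i+u_i\cdot\nabla n_i+\operatorname{div}u_i=-n_i\operatorname{div}u_i,\qquad m_i\partial_tu_i+c_i^2\nabla n_i-\mathcal A_iu_i=e_iE+G_i,$$

$$G_i=-m_iu_i\cdot\nabla u_i-\big(P_i'(\rho_i)/\rho_i-c_i^2\big)\nabla n_i+(\rho_i^{-1}-1)\mathcal A_iu_i .$$

The Moser inequalities give

$$\|\nabla^3G_i\|_2+\|\nabla^4(n_i\operatorname{div}u_i)\|_2+\|[\nabla^4,u_i\cdot\nabla]n_i\|_2\le C\epsilon\big(\|\nabla^5u\|_2+\|\nabla^3(n,u)\|_{H^1}\big).$$

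Moreover $\|\nabla^{j+1}E\|_2\le C\|\nabla^jn\|_2$. Put

$$\mathcal E_1=\sum_i\big(c_i^2\|\nabla^4n_i\|_2^2+m_i\|\nabla^4u_i\|_2^2\big),\qquad \mathcal E_2=\sum_im_i\int\nabla^3u_i\cdot\nabla\nabla^3n_i ,$$

and let $\mathcal D=\|\nabla^2n\|_{H^1}^2+\|\nabla^2u\|_{H^2}^2$ collect the lower-order terms. We integrate the transport term by parts, and move one derivative from $\nabla^4G_i$ onto $\nabla^4u_i$. This gives

$$\dot{\mathcal E}_1+c_0\|\nabla^5u\|_2^2\le C\epsilon\|\nabla^4n\|_2^2+C\mathcal D,\qquad \dot{\mathcal E}_2+c_0\|\nabla^4n\|_2^2\le C\|\nabla^5u\|_2^2+C\mathcal D .$$

Let $\mathcal E=\mathcal E_1+\varsigma\mathcal E_2$, with $\varsigma$ small and $\epsilon\ll\varsigma$. By interpolation, $\mathcal D$ is at most an arbitrarily small multiple of $\|\nabla^5u\|_2^2+\|\nabla^4n\|_2^2$, plus $C\|\nabla^2(n,u)\|_2^2$. Hence

$$\dot{\mathcal E}+c_0\mathcal E\le C\|\nabla^2(n,u)\|_2^2,\qquad \|\nabla^4(n,u)\|_2^2\le C\mathcal E+C\|\nabla^2u\|_2^2 .$$

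By the Moser inequalities, the $\dot H^j$ norms of $(n_i,u_i)$ and $(n_i,j_i)$ are equivalent for $2\le j\le4$. Gronwall's inequality completes the proof. ∎

## References

[1] T. Cazenave, F. B. Weissler, Asymptotically self-similar global solutions of the nonlinear Schrödinger and heat equations, *Math. Z.* 228 (1998).

[2] Q. Chen, G. Wu, Y. Zhang, Optimal large time behavior of the compressible bipolar Navier–Stokes–Poisson system, *Commun. Math. Sci.* 21 (2023).

[3] Th. Gallay, C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier–Stokes equation, *Comm. Math. Phys.* 255 (2005).

[4] P. Germain, N. Masmoudi, B. Pausader, Nonneutral global solutions for the electron Euler–Poisson system in three dimensions, *SIAM J. Math. Anal.* 45 (2013).

[5] D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier–Stokes equations of compressible flow, *Indiana Univ. Math. J.* 44 (1995).

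[6] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter II.

[7] S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1984.

[8] H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier–Stokes–Poisson system in $\mathbb R^3$, *Arch. Ration. Mech. Anal.* 196 (2010).

[9] H.-L. Li, T. Yang, C. Zou, Time asymptotic behavior of the bipolar Navier–Stokes–Poisson system, *Acta Math. Sci.* 29 (2009).

[10] T.-P. Liu, W. Wang, The pointwise estimates of diffusion wave for the Navier–Stokes systems in odd multi-dimensions, *Comm. Math. Phys.* 196 (1998).

[11] T.-P. Liu, Y. Zeng, Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws, *Mem. Amer. Math. Soc.* 125 (1997).

[12] A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).

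[13] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[14] N. Okazawa, T. Yokota, Monotonicity method applied to the complex Ginzburg–Landau and related equations, *J. Math. Anal. Appl.* 267 (2002).

[15] L. M. Rodrigues, Vortex-like finite-energy asymptotic profiles for isentropic compressible flows, arXiv:0804.1710.

[16] S. Schochet, M. I. Weinstein, The nonlinear Schrödinger limit of the Zakharov equations governing Langmuir turbulence, *Comm. Math. Phys.* 106 (1986).

[17] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).

[18] C. Sun, Long-term regularity of two dimensional Navier–Stokes–Poisson equations, arXiv:2011.07993.

[19] B. Texier, Derivation of the Zakharov equations, *Arch. Ration. Mech. Anal.* 184 (2007).

[20] W. Wang, Z. Wu, Pointwise estimates of solution for the Navier–Stokes–Poisson equations in multi-dimensions, *J. Differential Equations* 248 (2010).

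[21] Z. Wu, W. Wang, Pointwise estimates for bipolar compressible Navier–Stokes–Poisson system in dimension three, *Arch. Ration. Mech. Anal.* 226 (2017).

[22] Z. Wu, W. Wang, Space-time estimates of the 3D bipolar compressible Navier–Stokes–Poisson system with unequal viscosities, *Sci. China Math.* 67 (2024).

[23] V. E. Zakharov, Collapse of Langmuir waves, *Sov. Phys. JETP* 35 (1972).

[24] *Wuhan Univ. J. Nat. Sci.* 30 (2025), 103–110, doi:10.1051/wujns/2025302103.
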